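\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\len}{\operatorname{len}}

\title{Sorting Partially Ordered Keys Obliviously}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ keys are known to respect a partial order $P$, and that they must be sorted by a procedure whose steps are fixed before any key is seen. How much work does $P$ save? For adaptive algorithms the answer is classical: $\Theta(\log e(P))$ comparisons are necessary and sufficient, where $e(P)$ counts the linear extensions of $P$. For sorting networks, tight bounds were known for particular orders, such as an antichain or two chains. We give the answer for every $P$. Write $d(x)$ for the number of elements incomparable to $x$, and call $M(P)=\sum_x\log(1+d(x))$ the \emph{mobility} of $P$. We construct, in polynomial time, a comparator network that sorts all inputs consistent with $P$ and has size $\Oh(M(P))$ and depth $\Oh(\log(1+\max_x d(x)))$. Both bounds are optimal for every $P$, up to absolute constant factors.

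The lower bound on the size holds even for randomized circuits that may copy keys and whose gates are set by someone who already knows the sorted order. It therefore also determines the cost of sorting under partial information for monotone Boolean circuits, and for oblivious algorithms that treat keys as indivisible.
\end{abstract}

\section{Introduction}

Data that has to be sorted is rarely in arbitrary order. It arrives as a few sorted lists, as a heap, or with error bars that already separate most pairs of values. An ordinary algorithm exploits such knowledge by choosing each comparison in the light of the earlier ones. In hardware, in vectorized code and in computation on encrypted data this is often not an option. There the sequence of operations is laid down in advance: it may depend on what is publicly known about the keys, but not on the keys themselves. This paper determines what prior knowledge is worth in that setting: given a partial order that the keys are known to respect, how large and how deep must a fixed sorting procedure be?

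\paragraph*{Partial information.}
The adaptive version of this question goes back to Fredman~\cite{fredman}. We are given a poset $P$ on $n$ elements, and each element receives a key. The keys are distinct, and $x\prec y$ in $P$ implies that the key of $x$ is the smaller one. We call such an assignment an \emph{input for $P$}. Sorting it takes at least $\log e(P)$ comparisons in the worst case, and Kahn and Saks~\cite{kahnsaks} proved that $\Oh(\log e(P))$ suffice. Kahn and Kim~\cite{kahnkim} achieved this bound in polynomial time, and much subsequent work has reduced the running time~\cite{cardinal,haeupler,hoogrutschmann,rutschmann}. All of these algorithms are adaptive.

\paragraph*{Oblivious model.}
A \emph{comparator network} has $n$ numbered wires and a fixed sequence of comparators. A comparator on wires $i<j$ puts the smaller of their two keys on wire $i$ and the larger on wire $j$. The \emph{size} of the network is the number of comparators, and its \emph{depth} is the number of layers needed when comparators on disjoint wires may act simultaneously. The network \emph{sorts $P$} if, for some fixed placement of the elements on the wires, it sorts every input for $P$.

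If $P$ is an antichain, the optimum is size $\Theta(n\log n)$ and depth $\Theta(\log n)$, by the theorem of Ajtai, Koml\'os and Szemer\'edi~\cite{aks}. If $P$ consists of two chains of lengths $a\le b$, we have the merging problem. Batcher~\cite{batcher} merges with $\Oh(b\log(a+1))$ comparators. Floyd proved a matching lower bound for $a=b$ (see~\cite[Section 5.3.4]{knuth}), and Yao and Yao~\cite{yaoyao} proved one for all $a$ and $b$. Miltersen, Paterson and Tarui~\cite{mpt} found the leading constant. Pippenger and Valiant~\cite{pv} extended the $\Omega(n\log n)$ bound for merging to monotone circuits, and Lin, Shi and Xie~\cite{lsx} proved lower bounds of this kind for randomized oblivious algorithms. We know of no tight bound, in any of these models, for a general poset.

\paragraph*{Mobility.}
The number of linear extensions does not give the answer. If $P$ is a chain together with one free element, then $e(P)=n$, yet every wire needs a comparator. The right quantity is the \emph{mobility} $M(P)=\sum_x\log(1+d(x))$, where $d(x)$ is the number of elements incomparable to $x$. Sums of this form have appeared in adaptive problems. Goddard, Kenyon, King and Schulman~\cite{gkks} use one to bound the cost of orienting the edges of a graph by comparisons. Van der Hoog, Kostitsyna, L\"offler and Speckmann~\cite{hkls} use a related one for sorting points that lie in known intervals; Section~\ref{sec:general} makes that relation precise.

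In Section~\ref{sec:mobility} we show that, up to a constant factor and an additive $\Oh(n)$, just two linear extensions witness the mobility of a poset. A single large incomparability, as in Fox's bipartite analogue of Dilworth's theorem~\cite{fox}, does not suffice for this. We need such structures in all parts of the order and at all scales at once, and they may compete for the same elements.

\paragraph*{Mobility and circuits.}
The lower bounds for merging~\cite{pv,yaoyao} rest on a family of inputs that sends each key to many different outputs. Few outputs can be reached by short routes, so most routes are long. We use the same principle in Section~\ref{sec:circuits}. The new ingredient is the family. We interpolate between the two linear extensions with a priority queue whose capacity follows their local disagreement. One random number then spreads the keys at all scales simultaneously, which gives a lower bound of $\Omega(M(P))$.

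\paragraph*{Mobility and networks.}
In Section~\ref{sec:networks} we match this bound with a network that also has optimal depth. The difficulty is that a few keys may have to travel far, past many keys that can pay for only a constant number of comparators each. We let the travellers move along a sparse set of wires, which becomes denser as they approach their destinations. The main result is Theorem~\ref{thm:main}. Our networks use those of~\cite{aks} as components, so the constant factors are large.

\section{Mobility}\label{sec:mobility}

We first fix notation and then relate the mobility to the disagreement between two linear extensions. Logarithms have base $2$. Two incomparable elements are \emph{neighbors}. The \emph{predecessors} and \emph{successors} of $x$ are the elements strictly below and strictly above it. An \emph{ideal} is a set that contains all predecessors of its members.

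\paragraph*{Base order.}
We fix one linear extension of $P$, the \emph{base order}, and identify the elements with their ranks $1,\dots,n$ in it. Thus $x\prec y$ implies $x<y$. The words \emph{left} and \emph{right} refer to the base order. For any linear extension $\tau$ we write $\tau(x)$ for the rank of $x$ in $\tau$.

\paragraph*{Mobility.}
Let $d^-(x)$ and $d^+(x)$ count the neighbors to the left and to the right of $x$, so that $d(x)=d^-(x)+d^+(x)$. We put
\[
l(x)=x-d^-(x),\qquad r(x)=x+d^+(x),\qquad M(P)=\sum_{x=1}^n\log(1+d(x)).
\]
An element with $d(x)=0$ has the same rank in every linear extension, and we call it \emph{fixed}. Deleting it changes neither $M(P)$ nor any other value $d(y)$.

\paragraph*{Separation (of a linear extension $\tau$).}
For $0\le t\le n$ let
\[
g_\tau(t)=|\{x\le t:\tau(x)>t\}|=|\{x>t:\tau(x)\le t\}|.
\]
The \emph{separation} of $\tau$ from the base order is $L(\tau)=\sum_{t=1}^n\log(1+g_\tau(t))$.

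\subsection{Properties of mobility}

We establish three facts: (1) an element $x$ can take $1+d(x)$ different ranks; (2) near any concentration of elements with many neighbors, some linear extension differs strongly from the base order; and (3) three linear extensions account for all such places. The first fact is standard.

\begin{lemma}\label{lem:ranks}
The possible ranks of $x$ are the integers in $[l(x),r(x)]$. Sorting the elements by $l$, or by $r$, gives a linear extension, however ties are broken.
\end{lemma}

\begin{proof}
The element $x$ has $l(x)-1$ predecessors and $n-r(x)$ successors, so its rank lies in $[l(x),r(x)]$. For $0\le j\le d(x)$, the predecessors of $x$ together with its $j$ leftmost neighbors form an ideal. List this ideal in base order, then $x$, and then the remaining elements in base order. This gives $x$ the rank $l(x)+j$. Finally, if $x\prec y$, then $y$ has more predecessors and fewer successors than $x$, so $l(x)<l(y)$ and $r(x)<r(y)$.
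\end{proof}

We fix two such extensions and call them $\tau_l$ and $\tau_r$.

\paragraph*{Blocks.}
To avoid boundary cases in this section, we treat all integers outside $[1,n]$ as additional fixed elements, comparable to every other element in the natural way. A \emph{scale} is a number $K\in\{4,8,16,\dots\}$. A \emph{$K$-block} is an interval of integers $(aK^2,(a+1)K^2]$ with $a\in\mathbb{Z}$. For a $K$-block $B$ we write $B_i=B+iK^2$, and we call
\[
N(B)=B_{-54}\cup\dots\cup B_{54}
\]
its \emph{window}. An element $x$ is \emph{$K$-heavy} if $d(x)\ge 10K^2$. A $K$-block is \emph{crowded} if it contains at least $2K$ elements that are $K$-heavy.

A linear extension $\tau$ \emph{crosses} a $K$-block $B$ if there are $K$ elements left of $B$ and $K$ elements right of $B$ such that $\tau$ ranks all the right ones before all the left ones. None of these elements is fixed, so $B\subseteq[1,n]$. For any $t$, either all the right ones have rank at most $t$, or all the left ones have rank above $t$. Hence
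\begin{equation}\label{eq:cross}
g_\tau(t)\ge K\qquad\text{for all }t\in B.
\end{equation}

\paragraph*{Regrouping.}
Let $W$ be an interval of the base order and let $I$ be an ideal. To \emph{regroup $W$ by $I$} is to fill the positions of $W$ first with $W\cap I$ and then with $W\setminus I$, each in base order. The result is a linear extension, and this remains true if we regroup several disjoint intervals, each by its own ideal. The result crosses a $K$-block $B'\subseteq W$ whenever $I$ misses $K$ elements of $W$ left of $B'$ and contains $K$ elements of $W$ right of $B'$.

\begin{lemma}\label{lem:cases}
Every crowded $K$-block $B$ has at least one of the following properties.
\begin{enumerate}
\item[(a)] Regrouping $N(B)$ by some ideal crosses a $K$-block in $N(B)$.
\item[(b)] $\tau_l$ or $\tau_r$ crosses a $K$-block in $N(B)$.
\item[(c)] $N(B)$ contains a crowded $2K$-block.
\end{enumerate}
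\end{lemma}

\begin{proof}
Write $\ell=K^2$ and $B=(b,b+\ell]$, and assume that (a) fails. Reversing the poset and reflecting the integers by $x\mapsto 1-x$ maps blocks to blocks and exchanges the roles of $l$ and $r$. Each argument below therefore has a mirror image.

Fewer than $K$ elements of $B$ have fewer than $K$ successors in $B_1\cup B_2\cup B_3$. Otherwise, choose $K$ such elements and let $I$ be the ideal obtained by removing them and all their successors. This ideal misses $K$ elements left of $B_1$. It misses fewer than $K^2=\ell$ of the $2\ell$ elements of $B_2\cup B_3$, so it contains at least $K$ of them. Regrouping by $I$ would cross $B_1$.

By this statement and its mirror image, one of the $2K$ heavy elements of $B$, say $x$, has at least $K$ successors in $B_1\cup B_2\cup B_3$ and at least $K$ predecessors in $B_{-3}\cup B_{-2}\cup B_{-1}$. This element has fewer than $K$ neighbors in $B_5\cup\dots\cup B_{54}$, since otherwise regrouping by the ideal $\{y:y\not\succeq x\}$ would cross $B_4$. Likewise it has fewer than $K$ neighbors in $B_{-54}\cup\dots\cup B_{-5}$. The other nine blocks of $N(B)$ contain $9\ell$ elements. So $x$ has at least $10\ell-9\ell-2K\ge 2K$ neighbors outside $N(B)$. By symmetry we may assume that at least $K$ of them lie to the right of $N(B)$. Let $Z$ consist of the $K$ leftmost of these.

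Let $z\in Z$, and consider the elements $y$ with $b+5\ell<y<z$. At most $2K-2$ of them are neighbors of $x$. The others are successors of $x$. These are neighbors of $z$, because $y\prec z$ would imply $x\prec z$. It follows that
\[
l(z)=z-d^-(z)\le b+5\ell+2K-1\le b+6\ell .
\]

The eight blocks $B_{46},\dots,B_{53}$ together contain a $2K$-block. If it is crowded, then (c) holds. Otherwise at least $4\ell-4K\ge K$ of its elements $y$ satisfy $d(y)<40\ell$, and hence
\[
l(y)>b+46\ell-40\ell=b+6\ell .
\]
The extension $\tau_l$ ranks all of $Z$ before all these elements. They lie left of $B_{54}$ and $Z$ lies right of $B_{54}$, so (b) holds.
\end{proof}

The regroupings in case (a) can be combined only if their windows are disjoint. A greedy selection takes care of this.

\begin{theorem}\label{thm:witness}
For every poset $P$ and every base order there is a linear extension $\tau$ with $M(P)=\Oh(n+L(\tau))$.
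\end{theorem}

\begin{proof}
There are finitely many crowded blocks. Call one \emph{final} if it has property (a) or (b). Go through the final blocks in order of nonincreasing scale, and select a block if its window is disjoint from the windows of all blocks selected so far. Let $\tau_*$ be obtained by regrouping the window of every selected block that has property (a), using the ideal that (a) provides. The window of each selected $K$-block contains a $K$-block that is crossed by $\tau_l$, $\tau_r$ or $\tau_*$. Since the windows are disjoint, (\ref{eq:cross}) gives
\begin{equation}\label{eq:selected}
\sum_{B\text{ selected}}K_B^2\log K_B\le L(\tau_l)+L(\tau_r)+L(\tau_*),
\end{equation}
where $K_B$ denotes the scale of $B$.

We claim that for every crowded $K$-block $B$ there is a selected block $B^*$, of some scale $K^*\ge K$, such that all elements of $B$ lie within distance $130(K^*)^2$ of the first element of $B^*$. Starting from $B$, apply case (c) of Lemma~\ref{lem:cases} repeatedly until a final block $B'$, of scale $K'$, is reached. A step from a block of scale $K''$ moves us by less than $55(K'')^2$, and the scale doubles in each step. So the steps add up to less than $19(K')^2$. By the selection rule, $N(B')$ meets the window of a selected block $B^*$ with $K^*\ge K'$. Going from $B'$ to $B^*$ adds less than $55(K')^2+55(K^*)^2$, which proves the claim.

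We now bound $M(P)$. The elements with $d(x)<160$ contribute $\Oh(n)$. For any other element $x$, let $K$ be the largest scale at which $x$ is heavy. Then $d(x)<40K^2$, so $\log(1+d(x))\le 5\log K$.

If the $K$-block that contains $x$ is crowded, we charge $x$ to the block $B^*$ from the claim. A selected block of scale $K^*$ is charged by $\Oh((K^*)^2)$ elements, each of which contributes at most $5\log K^*$. By (\ref{eq:selected}), the total is $\Oh(L(\tau_l)+L(\tau_r)+L(\tau_*))$.

Otherwise $x$ is one of fewer than $2K$ heavy elements in its $K$-block. Since $n>d(x)\ge10K^2$, at most $2n/K^2$ blocks of scale $K$ meet $[1,n]$. These elements therefore contribute at most $\sum_K(4n/K)\cdot5\log K=\Oh(n)$, where the sum runs over all scales.

The theorem follows by taking the best of $\tau_l$, $\tau_r$ and $\tau_*$.
\end{proof}

\section{Circuits}\label{sec:circuits}

We show that oblivious sorting costs $\Omega(M(P))$, even if finding the sorted order is free and only the movement of keys is counted. We first turn the extension of Theorem~\ref{thm:witness} into a hard distribution, and then bound the lengths of the routes that the keys must take.

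\paragraph*{Selector circuits.}
A \emph{selector circuit} for $P$ is a directed acyclic graph with one source for each element of $P$. Every other node is a \emph{gate}, with two incoming edges and any number of outgoing edges. For each $t\in[1,n]$, one node is designated as output $t$. The \emph{size} of the circuit is its number of gates. A \emph{setting} chooses one incoming edge of every gate, and the gate then carries the element that arrives along this edge. The circuit \emph{realizes} a linear extension $\lambda$ if, in some setting, output $\lambda(x)$ carries $x$ for every $x$. A network of size $s$ that sorts $P$ gives a selector circuit of size $2s$ that realizes every linear extension.

\subsection{Interpolation}

Fix a linear extension $\tau$ and write $g=g_\tau$. Note that $g(0)=g(n)=0$ and $|g(t)-g(t-1)|\le1$. Choose $\theta$ uniformly in $[0,1)$, and define the \emph{capacity} $c(t)=\lfloor\theta g(t)\rfloor$. Since $\theta\le1$ and $g$ takes integer values,
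\begin{equation}\label{eq:capacity}
c(t)-c(s)\le\max\{0,\,g(t)-g(s)\}\qquad\text{for all }s,t.
\end{equation}
In particular $|c(t)-c(t-1)|\le1$.

\paragraph*{Queue process.}
We start with an empty queue and perform steps $t=1,\dots,n$. Step $t$ inserts the element $t$. Then, as long as the queue holds more than $c(t)$ elements, it removes the one with the smallest value of $\tau$. After step $t$ the queue holds exactly $c(t)$ elements, so it ends empty. Let $\lambda$ be the order of removal. If $x\prec y$, then $x$ enters the queue before $y$ and $\tau(x)<\tau(y)$, so $x$ also leaves before $y$. Thus $\lambda$ is a linear extension. With a constant capacity $j$, this process would amount to $j$ passes of bubble sort from the base order towards $\tau$ (see~\cite[Section 5.2.2]{knuth}).

\begin{lemma}\label{lem:queue}
After step $t$, every element $z$ in the queue satisfies $\tau(z)>t$.
\end{lemma}

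\begin{proof}
Fix $t$, and call $z$ \emph{late} if $\tau(z)>t$. Let $s\le t$ be the last step that removed a late element, or $s=0$ if there is none. A late element is removed only when all elements in the queue are late. So after step $s$ the queue holds $c(s)$ late elements.

Exactly $g(t)$ late elements are inserted in the first $t$ steps, and at most $g(s)$ of them in the first $s$ steps. By (\ref{eq:capacity}), at least $c(t)-c(s)$ late elements are inserted in steps $s+1,\dots,t$, and none is removed in these steps. After step $t$ the queue therefore holds at least $c(t)$ late elements, and it holds only $c(t)$ elements in all.
\end{proof}

\begin{lemma}\label{lem:spread}
There are a set $X$ of elements and a random linear extension $\lambda$ such that
\[
\sum_{x\in X}\log(1+g(x))\ge\frac{L(\tau)}2
\qquad\text{and}\qquad
\Pr[\lambda(x)=t]\le\frac{8}{1+g(x)}\quad\text{for all }x\in X\text{ and all }t.
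\]
\end{lemma}

\begin{proof}
At least one of the sets $\{x:\tau(x)\le x\}$ and $\{x:\tau(x)\ge x\}$ satisfies the first inequality.

Suppose that the first set does, and take $\lambda$ from the queue process. By Lemma~\ref{lem:queue}, an element $x$ with $\tau(x)\le x$ is removed in step $x$. This step removes at most two elements, and by its end $x-c(x)$ elements have been removed. So $\lambda(x)=t$ implies $c(x)\in\{x-t-1,\,x-t\}$. If $g(x)\ge1$, this has probability at most $2/g(x)\le4/(1+g(x))$. The last bound also holds when $g(x)=0$.

If the second set satisfies the inequality, we apply the same argument after reversing $P$, the base order and $\tau$. The element $x$ then has position $n+1-x$, and the new function $g$ has the value $g(x-1)$ at this position. We obtain the bound $4/(1+g(x-1))\le8/(1+g(x))$.
\end{proof}

\subsection{Routes}

A random selector circuit is \emph{reliable} for $P$ if it realizes each linear extension of $P$ with probability at least $2/3$.

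\begin{lemma}\label{lem:routes}
For every linear extension $\tau$, a reliable circuit has expected size at least $L(\tau)/3-8n$.
\end{lemma}

\begin{proof}
Consider first a fixed circuit $C$, of size $|C|$. Let $\len(x,t)$ be the smallest number of gates on a path from source $x$ to output $t$, or $\infty$ if there is no such path. Walk backwards from output $t$, taking a random incoming edge at each gate. The walk ends at $x$ with probability at least $2^{-\len(x,t)}$, so
\begin{equation}\label{eq:kraft}
\sum_x2^{-\len(x,t)}\le1\qquad\text{for every }t.
\end{equation}

Take $X$ and $\lambda$ from Lemma~\ref{lem:spread}, with $\lambda$ independent of the circuit, and put
\[
Y=\sum_{x\in X}(1+g(x))\,2^{-\len(x,\lambda(x))}.
\]
By Lemma~\ref{lem:spread} and (\ref{eq:kraft}), the expectation of $Y$ over $\lambda$ is at most $8n$.

Suppose that $C$ realizes $\lambda$. Following the chosen edges backwards from output $\lambda(x)$ gives a path from source $x$ on which every gate carries $x$. Paths of different elements share no gate, so $|C|\ge\sum_{x\in X}\len(x,\lambda(x))$. Applying the inequality $\log u\le u$ to each term of $Y$, we get
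\[
|C|\ge\sum_{x\in X}\log(1+g(x))-Y\ge\frac{L(\tau)}2-Y.
\]
If $C$ does not realize $\lambda$, we still have $|C|\ge-Y$. A reliable circuit realizes $\lambda$ with probability at least $2/3$, and the lemma follows by taking expectations.
\end{proof}

\begin{lemma}\label{lem:linear}
If $P$ has no fixed element, then a reliable circuit has expected size at least $n/3$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ranks}, no element has the same rank in all linear extensions. So for each $t$ there are two extensions with different elements of rank $t$. With probability at least $1/3$ the circuit realizes both, and then output $t$ is a gate. In a circuit that realizes some extension, distinct outputs are distinct nodes. Summing over $t$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:lower}
For every poset $P$, a reliable selector circuit has expected size $\Omega(M(P))$.
\end{theorem}

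\begin{proof}
We may assume that $P$ is not a chain. Delete the fixed elements, disregard their outputs, and identify their sources with any remaining source. This gives a reliable circuit of the same size for a poset of the same mobility. So we may also assume that no element is fixed. Let $E$ be the expected size. Lemma~\ref{lem:linear} gives $n\le3E$, and then Lemma~\ref{lem:routes} gives $L(\tau)\le75E$ for every $\tau$. Theorem~\ref{thm:witness} now shows that $M(P)=\Oh(E)$.
\end{proof}

\section{Networks}\label{sec:networks}

Our networks use very little of the poset. Let $d_1,\dots,d_n$ be positive integers with maximum $\Delta$. We call a sequence of $n$ distinct keys \emph{admissible} if, for every $i$, the key on wire $i$ takes part in at most $d_i$ inversions. We construct a network of size $\Oh(\sum_i\log(1+d_i))$ and depth $\Oh(\log(1+\Delta))$ that sorts all admissible sequences. As a component we use the \emph{AKS network}~\cite{aks}, which sorts $m$ keys with size $\Oh(m\log m)$ and depth $\Oh(\log m)$ and can be built in polynomial time.

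\subsection{Algorithm}

\paragraph*{Active wires.}
For $j\ge1$ let $\rho_j=2^{2^j}$, and let $J\ge1$ be the smallest index with $\rho_J\ge\Delta$. Put $s_1=1$, and for $j\ge2$ put $s_j=2^{2^{j-2}}$, so that $s_j^2=\rho_{j-1}$. The wires that are \emph{active} in phase $j$ are
\[
U_j=\{\,i\in[1,n]: d_i\ge s_j\ \text{ or }\ s_j\text{ divides }i\,\}.
\]
Since $s_j$ divides $s_{j+1}$, we have $U_J\subseteq\dots\subseteq U_1=[1,n]$.

\paragraph*{Phases.}
The network performs phases $j=J,J-1,\dots,1$, in this order. Phase $j$ has two rounds. The first round sorts, with an AKS network, the wires of $U_j$ within each interval $(4a\rho_j,4(a+1)\rho_j]$, where $a\in\mathbb{Z}$. The second round does the same for these intervals shifted by $2\rho_j$. Two staggered rounds on \emph{all} wires are the folklore method for sorting keys of bounded displacement. The saving comes from leaving most wires idle.

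\begin{lemma}\label{lem:cost}
The network has size $\Oh(\sum_i\log(1+d_i))$ and depth $\Oh(\log(1+\Delta))$.
\end{lemma}

\begin{proof}
Each AKS network in phase $j$ has at most $4\rho_j$ wires. So the phase has depth $\Oh(2^j)$ and size $\Oh(2^j|U_j|)$. The total depth is $\Oh(2^J)$, and $2^J\le2\log(1+\Delta)$.

Phase $1$ has size $\Oh(n)$. In the other phases, the multiples of $s_j$ contribute $\Oh(\sum_j2^jn/s_j)=\Oh(n)$. A wire $i$ satisfies $d_i\ge s_j$ only if $2^j\le4\log d_i$, and these values of $2^j$ add up to at most $8\log d_i$. The size is therefore $\Oh(n+\sum_i\log d_i)$, which is as claimed because every $d_i$ is at least $1$.
\end{proof}

\paragraph*{Misplaced wires.}
We prove correctness by the usual zero--one argument. Fix an admissible input and a number $t$. Label the $t$ smallest keys $0$ and the others $1$. A wire $i$ is \emph{misplaced} if $i\le t$ and it holds a $1$, or if $i>t$ and it holds a $0$. Its \emph{distance} is $t+1-i$ in the first case and $i-t$ in the second. It suffices to show that, for every $t$, no wire is misplaced at the end.

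Let $k$ be the initial number of misplaced ones, which equals the initial number of misplaced zeros. A comparator can change the labels only by moving a $0$ to the left and a $1$ to the right. Hence the number of misplaced ones never exceeds $k$, and the same holds for zeros. Moreover, a prefix of zeros or a suffix of ones is never disturbed.

\begin{lemma}\label{lem:initial}
If wire $i$ is misplaced initially, then its distance is at most $d_i$, and $k\le d_i$.
\end{lemma}

\begin{proof}
Suppose that $i\le t$; the other case is symmetric. The key on wire $i$ forms an inversion with every $0$ to its right. At most $i-1$ of the $t$ zeros lie to its left, so at least $t+1-i$ lie to its right. All $k$ misplaced zeros lie to its right as well.
\end{proof}

\begin{lemma}\label{lem:phase}
Suppose that all misplaced wires have distance at most $\rho_j$ before phase $j$. If $j\ge2$, then all misplaced wires have distance at most $\rho_{j-1}$ after the phase. If $j=1$, then no wire is misplaced after the phase.
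\end{lemma}

\begin{proof}
Throughout the phase, the wires left of $(t-\rho_j,t+\rho_j]$ hold zeros and the wires right of it hold ones. This interval lies within a single interval of one of the two rounds. After that round the labels on $U_j$ are sorted, and further comparators on $U_j$ do not change them. This settles the case $j=1$.

Let $j\ge2$. Since the sets $U_j$ are nested, no comparator has yet touched a wire outside $U_j$. We distinguish two cases.

Suppose that $k\ge s_j$. By Lemma~\ref{lem:initial}, all initially misplaced wires belong to $U_j$, so no wire outside $U_j$ is misplaced. The number of zeros on $U_j$ thus equals $|U_j\cap[1,t]|$. As the labels on $U_j$ are sorted, no wire is misplaced at all.

Suppose that $k<s_j$. By Lemma~\ref{lem:initial}, a misplaced wire $i\notin U_j$ has distance at most $d_i<s_j$. Now let $i\in U_j$ be misplaced, say with $i\le t$. Then all wires of $U_j\cap[i,t]$ hold ones and are misplaced, so $[i,t]$ contains at most $k$ multiples of $s_j$. The distance of $i$ is therefore less than $(k+1)s_j\le s_j^2=\rho_{j-1}$. The case $i>t$ is symmetric.
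\end{proof}

\begin{theorem}\label{thm:main}
For every finite poset $P$, the minimum size of a comparator network that sorts $P$ is
\[
\Theta\Bigl(\sum_x\log(1+d(x))\Bigr),
\]
and the minimum depth is $\Theta(\log(1+\max_xd(x)))$. The implied constants are absolute. A single network attains both bounds, and it can be constructed in polynomial time.
\end{theorem}

\begin{proof}
Place the elements on the wires in base order. Fixed elements are already on their final wires, so we may ignore them and assume that $d_i=d(i)\ge1$ for all $i$. Only neighbors can form an inversion, so every input for $P$ is admissible. By Lemma~\ref{lem:initial}, all misplaced wires initially have distance at most $\Delta\le\rho_J$. Lemma~\ref{lem:phase} then shows that the network sorts $P$, and Lemma~\ref{lem:cost} bounds its size and depth. The construction needs only the base order, the numbers $d(i)$ and the AKS networks, so it takes polynomial time.

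The lower bound on the size is a special case of Theorem~\ref{thm:lower}. In a network of depth $D$, a key can reach at most $2^D$ wires. Lemma~\ref{lem:ranks} therefore gives $2^D\ge1+d(x)$ for every $x$.
\end{proof}

For example, merging sorted lists of lengths $n_1,\dots,n_q$ with sum $n$ takes $\Theta(\sum_in_i\log(1+n-n_i))$ comparators. For $q=2$ this recovers the order of magnitude in~\cite{batcher,yaoyao}.

\subsection{Generalization}\label{sec:general}

Theorem~\ref{thm:lower} does not depend on how the gates are controlled. It therefore applies to two models that are stronger than networks.

\begin{corollary}
The minimum number of binary AND and OR gates in a circuit that sorts the indicator vector of every upward closed subset of $P$ is $\Theta(M(P))$.
\end{corollary}

\begin{proof}
A comparator on bits consists of one AND gate and one OR gate, which gives the upper bound. Conversely, read AND as minimum and OR as maximum. These operations commute with comparing all keys to a threshold, and every threshold turns an input for $P$ into the indicator vector of an upward closed set. So the circuit sorts every input for $P$. Each gate passes on one of its two arguments, and Theorem~\ref{thm:lower} applies.
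\end{proof}

Next, consider a randomized algorithm with a constant number of registers. In each step it accesses one memory cell, and it may move or copy keys among this cell and the registers. All other computation is free. The input and the output occupy fixed cells. The algorithm is \emph{oblivious} if the distribution of its address sequence is the same for all inputs for $P$.

\begin{corollary}
Among oblivious algorithms that sort each input for $P$ with probability at least $2/3$, the minimum expected number of steps is $\Theta(M(P))$, provided that the input and the output share the same cells and the input is stored in base order. The lower bound holds for any placement.
\end{corollary}

\begin{proof}
The upper bound follows by running the network. For the lower bound, unroll an address sequence into a selector circuit. In each step, the accessed cell and every register receive the previous content of one of a constant number of locations, which takes $\Oh(1)$ gates. Initially empty locations are connected to an arbitrary source. Whenever the algorithm is correct, the circuit of its address sequence realizes the order of the input. The random circuit is thus reliable.
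\end{proof}

Finally, suppose that each key is known to lie in a given open interval. The possible orders of the keys are the linear extensions of the interval order $P$, and neighbors are overlapping intervals. For a permutation $\pi$ of the intervals, let $d_\pi(x)$ count the neighbors that precede $x$ in $\pi$, and put $A_\pi=\sum_x\log(1+d_\pi(x))$. Van der Hoog et al.~\cite{hkls} show that adaptive sorting takes $\Theta(\min_\pi A_\pi)$ comparisons. Oblivious sorting lies at the other extreme.

\begin{corollary}
The minimum size of a network that sorts keys from given open intervals is $\Theta(\max_\pi A_\pi)$.
\end{corollary}

\begin{proof}
We have $A_\pi\le M(P)$ for every $\pi$. For a uniformly random $\pi$, the number $1+d_\pi(x)$ is uniform on $\{1,\dots,m\}$, where $m=1+d(x)$. Its logarithm has expectation $\frac1m\log m!\ge\frac12\log m$. So $\max_\pi A_\pi\ge M(P)/2$, and Theorem~\ref{thm:main} applies.
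\end{proof}

\section{Conclusion}

We determined, for every poset and up to constant factors, the size and the depth of an optimal sorting network. The size is governed by the mobility, which depends only on how many ranks each element can take. Randomization, copying of keys and free knowledge of the sorted order together save no more than a constant factor in size.

Two questions remain. With Batcher's sorters in place of the AKS networks, our construction has small constants, but its size is $\Oh(\sum_x\log^2(1+d(x)))$. It would be useful to reach the optimal size with moderate constants, if necessary by using randomness. It would also be interesting to find a similar formula for networks that only have to select the $t$ smallest keys under partial information.

\end{document}
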